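\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\ex}{ex}
\newcommand{\W}{\mathbf{w}}

\title{Pull-Push for Shadows:\\ The Bezrukov--Els\"asser conjecture on products of spiders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Cartesian product of spider posets is Macaulay if and only if all factors with more than one leg have the same leg length. This settles a conjecture of Bezrukov and Els\"asser, and goes beyond it by admitting chains of arbitrary lengths as factors. The proof carries the local-global scheme of Bezrukov, Kuzmanovski and Lim from edge-isoperimetric problems over to shadow minimization. As applications we describe the Hilbert functions of quotients of a new class of rings and solve the edge-isoperimetric problem for products of trees of cliques.
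\end{abstract}

\section{Introduction}

Let $P$ be a finite ranked poset. For an integer $r$ and a set $A$ of elements of rank $r$ put
\begin{align*}
P(r)&=\{x\in P \mid x \text{ has rank } r\},\\
\partial A&=\{y\in P(r-1)\mid y \text{ is covered by some } x\in A\}.
\end{align*}
The set $\partial A$ is the \textit{shadow} of $A$. We are concerned with the following question.

\textit{Shadow Minimization Problem:} Given $r$ and $a$, find a set $A\subseteq P(r)$ of size $a$ whose shadow is as small as possible.

The poset $P$ is called \textit{Macaulay} if its levels can be totally ordered so that
\begin{enumerate}
\item[(M1)] every initial segment of a level has the smallest shadow among all subsets of that level of the same size;
\item[(M2)] the shadow of an initial segment is an initial segment.
\end{enumerate}
Only a few infinite families of Macaulay posets are known, and most of them consist of Cartesian products; see \cite{BL,E}. The basic example extends the Kruskal--Katona theorem. We write $[a,b]$ for the chain $a<a+1<\dots<b$.

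\begin{theorem}[Clements--Lindstr\"om \cite{CL}]\label{CL}
Let $m_1\le\dots\le m_n$. Order the levels of $[0,m_1]\times\dots\times[0,m_n]$ so that $x$ precedes $y$ when $x_g<y_g$ at the first index $g$ where they differ. Then (M1) and (M2) hold.
\end{theorem}

The \textit{spider} $S(k,l)$ consists of a least element and $k$ disjoint chains of $l$ elements above it, called \textit{legs}. Thus $S(1,l)$ is a chain and $S(k,1)$ is a \textit{star}. Spiders are often drawn with the legs joined at the top. This makes no difference here, since a poset is Macaulay exactly when its dual is \cite{E}.

Products of stars are the face posets of complete multipartite complexes. Lindstr\"om \cite{Li} treated stars with two legs, and Frankl, F\"uredi and Kalai \cite{FFK} treated colored complexes. The result was then extended in two directions.

\begin{theorem}[Leck \cite{Le}, Mermin--Murai \cite{MM}]\label{stars}
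The poset $S(k_1,1)\times\dots\times S(k_n,1)$ is Macaulay for all $k_1,\dots,k_n$.
\end{theorem}

\begin{theorem}[Bezrukov--Els\"asser \cite{BE}]\label{powers}
The poset $S(k,l)^n$ is Macaulay for all $k$, $l$ and $n$.
\end{theorem}

Products of spiders with different leg lengths need not be Macaulay. For a common leg length, the following joint extension of Theorems \ref{stars} and \ref{powers} was proposed.

\begin{conjecture}[Bezrukov--Els\"asser \cite{BE}, see also \cite{BL,K}]\label{conj}
The poset $S(k_1,l)\times\dots\times S(k_n,l)$ is Macaulay for all $k_1,\dots,k_n$ and $l$.
\end{conjecture}

Related work comes from commutative algebra. Mermin and Peeva \cite{MP} and Caviglia and Kummini \cite{CK} showed how to adjoin sufficiently long chains to a Macaulay poset of monomials. Chong \cite{Ch} treated certain products of stars and chains, and Kuzmanovski \cite{K} developed the dictionary between Macaulay posets and rings. To our knowledge these results leave Conjecture \ref{conj} open. The local-global principle for Macaulay posets of Bezrukov, Portas and Serra \cite{BPS} does not apply to it, since that principle concerns the lexicographic order.

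We prove Conjecture \ref{conj} and determine all Macaulay products of spiders. The plan is taken from the work of Bezrukov, Kuzmanovski and Lim \cite{BKL} on edge-isoperimetric problems. They cut a product into blocks that carry known optimal orders, settle two factors separately, and pass to a strongly compressed set. They then empty a late part of that set into an earlier part by their pull-push method.

Two things have to change for shadows. Our blocks are not ordered lexicographically. Moreover, the weights inside a block are not monotone, whereas monotonicity is what justifies the push in \cite{BKL}. We replace it by \textit{additivity}, a property that Clements established for products of chains (see \cite{E}) and that we extend to products of spiders. Theorem \ref{CL} is the only earlier result used in the proof of the main theorem.

Section 2 defines the order and states the main theorem. Section 3 describes the faces of a product and proves additivity. Section 4 collects what we need about compression. The main theorem is proved in Section 5, applications follow in Section 6, and Section 7 lists some open questions.

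\section{Blocks, weights and statement of the main result}

Let $P=P_1\times\dots\times P_n$, where $P_g=S(k_g,l_g)$ and $k_1\ge\dots\ge k_n$. A coordinate $g$ is \textit{proper} if $k_g\ge2$, and then we require $l_g\ge1$. We call $P$ \textit{uniform} if all proper coordinates have the same leg length. This length is always denoted by $l$. The other coordinates are chains of any lengths. Until the end of this section $P$ is uniform.

For $x\in P$ let the \textit{degree} $d_g(x)$ be the rank of $x_g$. Let the \textit{color} $c_g(x)\in\{1,\dots,k_g\}$ be the number of the leg containing $x_g$, where the least element has color $1$. The largest rank in $P$ is $N=\sum_g l_g$.

A \textit{letter} is a pair $(c,g)$ with $2\le c\le k_g$. We list the letters as
\[
\lambda_1<\lambda_2<\dots<\lambda_T,
\]
comparing first $c$ and then $g$. If $c_g(x)\ge2$, we say that $g$ is \textit{marked} in $x$ and that $x$ \textit{has the letter} $(c_g(x),g)$. A \textit{block} is a class of elements having the same set of letters. Of two blocks, the later one is the one that has the largest letter on which they differ.

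Inside a block the degree of a marked coordinate ranges over $[1,l]$, and that of an unmarked coordinate over $[0,l_g]$. The length of this chain, $l-1$ or $l_g$, is the \textit{span} of the coordinate. A coordinate is \textit{full} or \textit{minimal} in $x$ if its degree is at the top or at the bottom of this chain. Every block is a product of chains whose top element has rank $N$.

A \textit{priority} is a linear order on the symbols ``$g$ marked'' and ``$g$ unmarked'' in which smaller spans come before larger ones. In each block it arranges the coordinates from first to last, and we order the block lexicographically as in Theorem \ref{CL}. Together with the order of the blocks this gives a total order on $P$. From now on $<$, ``first'' and ``initial segment'' refer to this order and to its restrictions to levels. For equal numbers of legs an order of this kind is used in \cite{BE}.

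If $y$ has rank less than $N$, let $y^+$ be the first element covering $y$. The \textit{weight} of $x$ is
\[
w(x)=|\{y\mid y^+=x\}|.
\]

\begin{lemma}\label{weight}
Let $P$ be uniform.
\begin{enumerate}
\item The element $y^+$ lies in the block of $y$. It is obtained by raising the last coordinate of $y$ that is not full.
\item The weight $w(x)$ is the number of coordinates that are not minimal in $x$ and are followed only by full coordinates. In particular, $w(x)=0$ exactly when the last coordinate is minimal, and $w(x)\ge2$ implies that the last coordinate is full.
\item The shadow of an initial segment $I$ of $P(r)$ is an initial segment of size $\sum_{x\in I}w(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An element covering $y$ has all the letters of $y$, so it lies in the same block or in a later one. The block of $y$ reaches rank $N$, so it contains such an element. This gives 1, and 2 follows. For the remark on weight zero, note that if the last coordinate has span $0$ then all coordinates do.

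The shadow of $I$ consists of the elements $y$ with $y^+\in I$. These are all elements of rank $r-1$ in the blocks before the last block met by $I$, together with an initial segment of that block by Theorem \ref{CL}.
\end{proof}

The \textit{word} $\W(P,r)$ lists the weights of the elements of $P(r)$ in order, and $f_{P,r}(a)$ is the sum of its first $a$ terms. The part of the word coming from a block depends only on the rank and the spans. Hence the word does not depend on the priority, and one-element factors may be deleted without changing it. For example,
\[
\W\bigl(S(2,2)\times S(1,1)\times S(1,1),\,3\bigr)=(2,1,1,\ 2,1,0).
\]

\begin{theorem}\label{main}
Let $P$ be a product of spiders.
\begin{enumerate}
\item If $P$ is uniform, then $|\partial A|\ge f_{P,r}(|A|)$ for all $r$ and all $A\subseteq P(r)$. Thus $P$ is Macaulay, with the order defined by any priority.
\item If $P$ is not uniform, then $P$ is not Macaulay with any order.
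\end{enumerate}
\end{theorem}

\section{Geometry of the faces}

Let $P$ be uniform with $T\ge1$. The \textit{base} $F_0$ is the block without letters. For $1\le t\le T$ the \textit{face} $F_t$ consists of the elements whose largest letter is $\lambda_t$. The order runs through $F_0,F_1,\dots,F_T$ in turn. Faces keep the ranks they have in $P$.

If $\lambda_t=(c,g)$, then
\begin{equation}\label{face}
F_t\cong[1,l]\times\prod_{h<g}S(\min\{k_h,c\},l_h)\times\prod_{h>g}S(\min\{k_h,c-1\},l_h).
\end{equation}
This is a smaller uniform product, with the same blocks in the same order and the same weights as in $P$. Likewise $P\setminus F_T$ is the uniform product obtained by deleting one leg. For $1\le r\le N$ we can therefore write
\[
\W(P,r)=U_0U_1\cdots U_T,
\]
where $U_t$ is the nonempty word of the level $F_t(r)$.

\begin{lemma}\label{prefix}
For $1\le t<T$ the word $U_t$ is a prefix of $U_{t+1}$.
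\end{lemma}

\begin{proof}
Let $\lambda_t=(c,g)$. If $\lambda_{t+1}=(c,g+1)$, then by \eqref{face} deleting the last face of $F_{t+1}$ leaves a copy of $F_t$. Otherwise $\lambda_{t+1}=(c+1,1)$ and $k_h<c$ for all $h>g$, and \eqref{face} gives $F_{t+1}\cong F_t$.
\end{proof}

\begin{lemma}\label{facesize}
Let $1\le j<T$. If $X\subseteq F_T(r)$ and $|X|>|U_j|$, then some element of $X$ has a letter $\mu$ with $\lambda_j\le\mu<\lambda_T$.
\end{lemma}

\begin{proof}
Let $\lambda_j=(c,g)$ and $\lambda_T=(k_1,i)$. Consider the elements of $F_T$ all of whose other letters are smaller than $\lambda_j$. If $g=i$, they form a copy of $F_j$. If $g\ne i$, they form a product that differs from $F_j$ in one factor only. It has a spider with $c-1$ legs, coming from $g$, where $F_j$ has a spider with at least $c-1$ legs, coming from $i$. In both cases there are at most $|U_j|$ such elements of rank $r$.
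\end{proof}

We now compare words. Let $U$ be a nonempty finite sequence of numbers, with length $|U|$ and sum $\Sigma U$. Let $\head_U(a)$ be the sum of the first $a$ terms of $UUU\cdots$, and $\tail_U(a)$ the sum of the last $a$ terms of $\cdots UUU$. A \textit{run} is a set of consecutive terms. We call $U$ \textit{additive} if every run of $a$ terms of $U$ has sum between $\tail_U(a)$ and $\head_U(a)$.

The same bounds then hold for runs in the periodic word $UUU\cdots$. Indeed, whole periods can be removed, and a shorter run that wraps around is the complement of a run of $U$. In particular,
\[
\head_U(a+b)\le\head_U(a)+\head_U(b).
\]
For additive words we write $V\preceq U$ if $\head_V(a)\le\head_U(a)$ and $\tail_V(a)\le\tail_U(a)$ for all $a\ge0$. This relation is transitive.

\begin{lemma}\label{words}
Let all the words below be additive.
\begin{enumerate}
\item To prove $V\preceq U$ it suffices to check the two inequalities for $a\le\min\{|U|,|V|\}$.
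\item If $U$ is a prefix of $V$, or $V$ is a suffix of $U$, then $V\preceq U$.
\item If $V_0\succeq V_1\succeq\dots\succeq V_s$, then the concatenation $V_0V_1\cdots V_s$ is additive.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose $|V|\le|U|$ and write $a=q|V|+b$ with $b<|V|$. Every run of $|V|$ terms in the periodic word of $U$ has sum at least $\tail_U(|V|)\ge\Sigma V$. Therefore
\[
\head_U(a)\ge\head_U(b)+q\,\Sigma V\ge\head_V(a),
\]
and the same holds for tails. If $|U|\le|V|$, argue in the same way, using that every run of $|U|$ terms in the periodic word of $V$ has sum at most $\Sigma U$.

2. By part 1, only lengths up to that of the shorter word matter. For a prefix the heads agree, and a tail of $U$ is a run of $V$. For a suffix the tails agree, and a head of $V$ is a run of $U$.

3. We prove the lower bound for runs by induction on $s$. First take a run of length $a\le|V_s|$ and cut it at the boundaries between the words. Its first piece, of length $a_0$ say, has sum at least $\tail_{V_s}(a_0)$. Every other piece is a prefix of some $V_t$, so its sum is at least that of any run of the same length in $V_s$. Hence the total is at least $\tail_{V_s}(a)$.

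In a longer run the last $|V_s|$ terms thus have sum at least $\Sigma V_s$. The remaining terms form a run of $V_0\cdots V_{s-1}$, and the induction hypothesis applies.

Reversing all words and changing all signs preserves additivity, reverses $\preceq$, and exchanges the two bounds. This gives the upper bound.
\end{proof}

The next lemma is due to Clements (see \cite[Chapter 8]{E}). We include a proof in the present notation.

\begin{lemma}\label{boxes}
If $C$ is a product of chains, then its words are additive and $\W(C,r-1)\preceq\W(C,r)$ whenever both levels are nonempty.
\end{lemma}

\begin{proof}
This is trivial if $C$ has one element. Otherwise write $C=[0,m]\times Z$, where $m$ is the smallest positive length of a factor, and use induction. Let $Z_s=\W(Z,s)$, and let $N_Z$ be the top rank of $Z$. By Lemma \ref{weight}, $\W(C,r)$ is the concatenation of those of $Z_r,Z_{r-1},\dots,Z_{r-m}$ that exist, with one change. If $r>N_Z$, then the first of them, which is the one-term word $Z_{N_Z}$, is raised by $1$. Lemma \ref{words}(3) shows that $\W(C,r)$ is additive.

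The words $Z_{r-1},\dots,Z_{r-m}$ give a nonempty suffix $M^+$ of $\W(C,r)$ and a prefix $M^-$ of $\W(C,r-1)$. Both are additive for the same reason, and $M^-\le M^+$ term by term. Lemma \ref{words}(2) gives
\[
\W(C,r-1)\preceq M^-\preceq M^+\preceq\W(C,r).\qedhere
\]
\end{proof}

\begin{lemma}\label{shorten}
For $1\le r\le N$ we have $U_1\preceq U_0$.
\end{lemma}

\begin{proof}
Identify $F_0$ with $C=[0,l]\times Z$, where $Z$ is a product of chains, and $F_1$ with the subset $C'=[1,l]\times Z$. Each of the two carries its own order. Both words are additive by Lemma \ref{boxes}, so it suffices to consider $a\le|U_1|$.

Let $H$ consist of the last $a$ elements of $C'(r)$. There are $\tail_{U_1}(a)$ elements of $C'(r-1)$ all of whose covers lie in $H$. None of them lies in the shadow in $C$ of $C(r)\setminus H$. By Theorem \ref{CL}, that shadow misses at most $\tail_{U_0}(a)$ elements of $C(r-1)$. Hence $\tail_{U_1}(a)\le\tail_{U_0}(a)$.

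For the heads, let $I$ consist of the first $a$ elements of $C(r)$, and suppose that $e$ of them lie in $\{0\}\times Z$. Put $Z_s=\W(Z,s)$. Applying Theorem \ref{CL} in $C'$ and in $Z$, we get
\[
\head_{U_0}(a)=|\partial I|\ge\head_{U_1}(a-e)+\head_{Z_r}(e),
\]
where the last term is absent if $e=0$.

Let $e>0$. Shadows in $C'$ of subsets of $\{1\}\times Z$ stay in $\{1\}\times Z$. So Theorem \ref{CL} gives $\head_{U_1}(b)\le\head_{Z_{r-1}}(b)$ for $b\le|Z_{r-1}|$, and this extends to all $b$ because $\head_{U_1}$ is subadditive. By Lemma \ref{boxes},
\[
\head_{Z_r}(e)\ge\head_{Z_{r-1}}(e)\ge\head_{U_1}(e).
\]
One more use of subadditivity yields $\head_{U_0}(a)\ge\head_{U_1}(a)$.
\end{proof}

\begin{theorem}\label{additive}
Every word of a uniform product is additive.
\end{theorem}

\begin{proof}
Use induction on $|P|$. The case $T=0$ is Lemma \ref{boxes}, and the case $r=0$ is trivial. Otherwise $U_0,\dots,U_T$ are additive by induction. Lemmas \ref{shorten}, \ref{prefix} and \ref{words}(2) give $U_0\succeq U_1\succeq\dots\succeq U_T$. Now apply Lemma \ref{words}(3).
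\end{proof}

\section{Compression}

In this section $P$ is uniform, has no one-element factor, and has a fixed priority. Call $A\subseteq P(r)$ \textit{extremal} if it has the smallest shadow for its size and, subject to this, the smallest sum of positions in the order. The elements of $P(r)\setminus A$ are the \textit{holes} of $A$.

We say that $A$ is \textit{strongly compressed} if it contains every $v\in P(r)$ that precedes some $u\in A$ and agrees with $u$ in at least one coordinate. The following two lemmas are standard in kind and go back to \cite{CL}.

\begin{lemma}\label{compress}
Suppose that Theorem \ref{main}(1) holds for all uniform products smaller than $P$. Then every extremal set is strongly compressed.
\end{lemma}

\begin{proof}
Fix a coordinate $g$, and let $R$ be the product of the other factors. For $p\in P_g$ the elements with $x_g=p$ form a copy of $R$. The order induced on this copy is the order of $R$ given by the restricted priority, so it does not depend on $p$.

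Let $A_p\subseteq R$ be the corresponding section of $A$. The section of $\partial A$ at $p$ is
\[
\partial A_p\ \cup\bigcup_{p'\text{ covers }p}A_{p'}.
\]
Replace every $A_p$ by the initial segment of the same size in its level. Each set in this union becomes an initial segment and does not grow, so the union does not grow. The sum of positions drops unless nothing has changed.
\end{proof}

\begin{lemma}\label{swap}
Let $A$ be extremal, with last element $x$ and first hole $y$. If $y<x$, then $w(y)>w(x)$.
\end{lemma}

\begin{proof}
Removing $x$ deletes from the shadow the $w(x)$ elements $v$ with $v^+=x$. Adding $y$ afterwards can only bring in elements $v$ with $v^+=y$, because everything before $y$ is present. If $w(y)\le w(x)$, this exchange contradicts extremality.
\end{proof}

A \textit{down-move} stays inside a block and transfers one unit of degree from a coordinate to a later coordinate. An \textit{up-move} is the inverse of a down-move. To \textit{unmark} a coordinate is to change its color to $1$ and keep its degree. Down-moves and unmarking lead to earlier elements and alter at most two coordinates. This gives the following.

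\begin{lemma}\label{moves}
If $n\ge3$ and $A$ is strongly compressed, then $A$ is closed under down-moves and unmarking, and the set of holes is closed under up-moves.
\end{lemma}

\section{Proof of the main result}

We prove part 1 by induction on $|P|$. One-element factors are deleted. The case $T=0$ is Theorem \ref{CL}, and the cases $r\le1$ are trivial. So let $T\ge1$ and $2\le r\le N$, and write $f=f_{P,r}$. If $n=1$, then all weights equal $1$ and $|\partial A|=|A|$. We next treat two factors, which is the local part of the argument.

\begin{lemma}\label{two}
Theorem \ref{main}(1) holds for $n=2$.
\end{lemma}

\begin{proof}
Write $P=S(k_1,l)\times S(k_2,m)$, where $k_1\ge2$, and $m=l$ if $k_2\ge2$. Let $a=|A|\ge1$ and $\ex(A)=|\partial A|-a$.

Consider a block with spans $b_1\le b_2$, at rank $s$ counted from its least element. By Lemma \ref{weight} its weights all equal $1$, except that the first is raised by $1$ if $s>b_2$, and the last is lowered by $1$ if $s\le b_1$. This determines $f(a)-a$ in each of the cases below.

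Form a graph $\Gamma$ on $P(r-1)$. An element of $P(r)$ with two positive degrees is an edge joining the two elements that it covers. An element with a zero degree is a loop. Then $\partial A$ is the set of vertices touched by $A$. For each pair of colors the edges form a path, and all these paths have the same number $p\ge1$ of edges. Paths with the same first color share the end of degrees $(r-1,0)$ if $r\le l+1$, and this vertex has a loop if $r\le l$. The same holds at the other end, with $m$ in place of $l$.

\textit{Case 1:} $r>l$ and $r>m+1$. Then $\Gamma$ is a disjoint union of paths, so $\ex(A)\ge\lceil a/p\rceil=f(a)-a$.

\textit{Case 2:} $l<r\le m$ or $m+1<r\le l$. Then $k_2=1$, and every component of $\Gamma$ is a tree with one loop. So $\ex(A)\ge0=f(a)-a$.

In the remaining cases $\Gamma$ is the complete bipartite graph $K_{k_1,k_2}$ with its edges replaced by paths, possibly with loops at the ends of these paths. Suppose that $A$ contains $e$ whole paths, that these have $v$ ends in total, and that $A$ contains $o$ loops at these ends. Then
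\begin{equation}\label{ex}
\ex(A)\ge v-e-o.
\end{equation}
Indeed, every other loop of $A$ can be charged to its own vertex. An edge of $A$ on an incomplete path can be charged to its endpoint that is nearer to a fixed missing edge of that path.

Let $v(s)$ be the least number of vertices in a subgraph of $K_{k_1,k_2}$ with $s\ge1$ edges. The color pairs of the first $s$ blocks attain this minimum. This is because at the end of each face they form a complete bipartite subgraph with the most edges possible for its number of vertices. After the base, a block brings a new vertex if it has one letter and none if it has two. In particular $v(s)-s$ is non-increasing. We put $v(0)=1$.

\textit{Case 3:} $r=m+1>l$. There are no loops, and each block has $p$ elements. Only the base has a raised weight, and only the blocks with two letters have a lowered one. Hence $f(a)-a=v(s)-s$ for $s=\lfloor a/p\rfloor$. If $e\ge1$, then \eqref{ex} gives $\ex(A)\ge v(e)-e\ge v(s)-s$. If $e=0$, then $A$ is a forest and $\ex(A)\ge1\ge v(s)-s$.

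\textit{Case 4:} $r\le\min\{l,m\}$. Here $a-f(a)$ is the number of whole blocks among the first $a$ elements, and the first $s$ blocks have $ps+v(s)$ elements. There is nothing to prove unless $\ex(A)=-s<0$. Then \eqref{ex} gives $o\ge s+v-e$, and $o\le v$ gives $e\ge s$. Therefore
\[
a\ge pe+o\ge(p-1)e+s+v\ge ps+v(s),
\]
and so $f(a)-a\le-s$.

\textit{Case 5:} $r=m+1\le l$. Then $k_2=1$, each block is a path with one loop, and $a-f(a)$ is the number of whole blocks other than the base. Again we may assume $\ex(A)=-s<0$. Then $v=e+1$, and \eqref{ex} gives $o\ge s+1$. Hence $a\ge(s+1)(p+1)$ and $f(a)-a\le-s$.
\end{proof}

From now on $n\ge3$. Write $\lambda_T=(k_1,i)$, $L=F_T$ and $P'=P\setminus L$. For $A\subseteq P(r)$ put
\[
A'=A\cap P',\qquad X=A\cap L.
\]
The shadow of $A'$ lies in $P'$. The induction hypothesis for $P'$ and for $L$ therefore gives
\begin{equation}\label{split}
|\partial A|\ge|\partial A'|+|\partial X\cap L|\ge f(|A'|)+\head_{U_T}(|X|).
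\end{equation}

\begin{lemma}[Pull-push]\label{pp}
Suppose that the first hole of $A$ lies in $F_j$, where $1\le j<T$, and that $|X|\le|U_j|$. Then $|\partial A|\ge f(|A|)$.
\end{lemma}

\begin{proof}
We have $|U_0\cdots U_{j-1}|\le|A'|<|U_0\cdots U_{T-1}|$. So position $|A'|+1$ of $\W(P,r)$ lies in some $U_s$ with $j\le s<T$, and $|X|\le|U_s|$ by Lemma \ref{prefix}.

\textit{Pull:} Since $U_s$ is a prefix of $U_T$, the first $|X|$ elements of $L(r)$ can be carried back to the start of $F_s(r)$ with no change in weight. That is, $\head_{U_T}(|X|)=\head_{U_s}(|X|)$.

\textit{Push:} Now slide them forward to the positions $|A'|+1,\dots,|A'|+|X|$. These positions lie in $U_sU_{s+1}$, and $U_{s+1}$ begins with a copy of $U_s$. So they form a run in the periodic word of $U_s$, and Theorem \ref{additive} gives
\[
f(|A|)-f(|A'|)\le\head_{U_s}(|X|).
\]
The lemma follows from \eqref{split}.
\end{proof}

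It remains to show that strong compression leads to the situation of Lemma \ref{pp}. Since $f$ does not depend on the priority, we may choose one with the following two properties.
\begin{enumerate}
\item[(P1)] Among the symbols of span $l$, the symbol ``$i$ unmarked'' comes first.
\item[(P2)] For every proper $i'\ne i$ there is a coordinate $g\notin\{i,i'\}$ such that ``$i$ marked'' lies between ``$i'$ marked'' and ``$g$ unmarked'', in one order or the other.
\end{enumerate}
To obtain (P2), list the symbols of span $l-1$ as follows: first the marked coordinates other than $i$, then $i$, then the chains. This works unless there are exactly two proper coordinates $i,i'$ and all chains have length less than $l-1$. In that case put ``$i$ marked'' before ``$i'$ marked'', and take any chain as $g$.

\begin{proof}[Proof of Theorem \ref{main}(1) for $n\ge3$]
Suppose that an extremal set $A\subseteq P(r)$ has $|\partial A|>f(|A|)$. By \eqref{split}, $X$ is nonempty and $A'\ne P'(r)$. So the last element $x$ of $A$ lies in $L$, and the first hole $y$ lies in $P'$. The set $A$ is strongly compressed by Lemma \ref{compress}. Hence
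\begin{equation}\label{star}
\text{no hole in $P'$ agrees with an element of $X$ in any coordinate.}
\end{equation}
Lemma \ref{swap} gives $w(y)>w(x)$. Thus the last coordinate of $y$ is not minimal, and
\[
w(y)\ge2\qquad\text{or}\qquad w(x)=0.
\]
We use Lemmas \ref{weight}(2) and \ref{moves} without further mention.

\medskip
\textit{Case 1: some coordinate other than $i$ has span at least $l$ in the block of $y$.} Let $g$ be the last coordinate of that block. It is unmarked in $y$, it differs from $i$ by (P1), and $d_g(y)\ge1$. We first find $u\in X$ in which $g$ is unmarked and $d_g(u)\le d_g(y)$.

If $w(y)\ge2$, then $g$ is full in $y$, and we obtain $u$ by unmarking $g$ in $x$ if necessary. The same works if $d_g(x)\le1$. Otherwise $w(x)=0$ and $d_g(x)\ge2$. Then the last coordinate $h$ of $x$ is minimal, so $h\ne g$. The span of $h$ is at least that of $g$, and hence at least $d_g(x)-1$. Down-moves from $g$ to $h$ reduce the degree of $g$ to $1$, and then we unmark $g$ if necessary.

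Now apply up-moves to $y$ that take units out of $g$. The other coordinates of $y$ have room for
\[
(N-r)-(l_g-d_g(y))\ge d_g(y)-d_g(u)
\]
units, because $N-r\ge l_g-d_g(u)$. So we reach a hole in the block of $y$ that agrees with $u$ at $g$. This contradicts \eqref{star}.

\medskip
In the other two cases every coordinate except $i$ has span at most $l-1$ in the block of $y$. So all chains have length less than $l$, and every proper coordinate except $i$ is marked in $y$.

\medskip
\textit{Case 2: $y$ lies in the base.} Then $i$ is the only proper coordinate. It is the last coordinate of $y$, and $d_i(y)\ge1$. Let $g$ be the last among the coordinates other than $i$ in the block of $x$.

Suppose that $w(y)\ge2$, so that $d_i(y)=l$. Apply down-moves to $x$ as long as possible, and call the result $u$. Either $g$ is full in $u$, or all coordinates except $i$ and $g$ have degree $0$ in $u$. In the second case $d_g(u)\ge r-l\ge d_g(y)$. So in both cases $d_g(y)\le d_g(u)<l$. Up-moves from $i$ to $g$ turn $y$ into a hole that agrees with $u$ at $g$, contrary to \eqref{star}.

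Suppose that $w(x)=0$. The last coordinate of $x$ is $i$ or $g$, and it is minimal. If $d_g(x)>d_g(y)$, then it must be $i$, and down-moves from $g$ to $i$ bring the degree of $g$ to $d_g(y)$. If $d_g(x)\le d_g(y)$, we use down-moves into $g$. Either $i$ comes before $g$ or $d_i(x)=1$, so these moves can raise the degree of $g$ as far as $\min\{l_g,r-1\}\ge d_g(y)$. In both cases some element of $X$ agrees with $y$ at $g$, contrary to \eqref{star}.

\medskip
\textit{Case 3: $y\in F_j$ with $1\le j<T$.} Lemma \ref{pp} shows that $|X|>|U_j|$. By Lemma \ref{facesize}, some $z\in X$ has a letter $\mu\ge\lambda_j$ in a coordinate $i'\ne i$. After unmarking and down-moves we may assume that the only letters of $z$ are $\lambda_T$ and $\mu$, and that $z$ admits no down-move. Choose $g$ as in (P2). We claim that
\begin{align}
d_i(z)+d_g(y)&\le r,\label{low}\\
(l-d_i(z))+(l_g-d_g(y))&\le N-r.\label{high}
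\end{align}

If $d_i(z)=1$, then \eqref{low} holds because $i'$ is marked in $y$ and so has positive degree there. If $d_i(z)>1$, then all coordinates after $i$ are full in $z$. One of them is $i'$ or $g$, and its degree is at least $l_g\ge d_g(y)$. This proves \eqref{low}.

If $d_i(z)=l$, then \eqref{high} is clear. Otherwise all coordinates before $i$ are minimal in $z$. One of them is $i'$ or $g$, and it is short of being full by $l-1$ or by $l_g$, respectively. Since $l_g-d_g(y)$ is at most the span of $g$ in $y$, it is at most $\min\{l-1,l_g\}$. This proves \eqref{high}.

By \eqref{low} and \eqref{high} there is an element $u\in P(r)$ with $u_i=z_i$ and $u_g=y_g$ in which all other coordinates are unmarked. Apart from $\lambda_T$, the only possible letter of $u$ is the letter of $y$ at $g$. That letter is at most $\lambda_j$ and differs from $\mu$, so it is smaller than $\mu$. Hence $u<z$, and $u\in X$ by strong compression. But $u$ agrees with $y$ at $g$, contrary to \eqref{star}.
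\end{proof}

Together with Lemma \ref{weight}(3), this completes the proof of part 1.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Suppose that $P$ is Macaulay with some order but is not uniform. Let $l$ now be the smallest leg length of a proper coordinate, and let $h$ be a proper coordinate with $l_h>l$.

Let $u,v$ be the first two elements of $P(N)$, and let $J$ be the ideal they generate. By (M1) and (M2), every level of $J$ is an initial segment, and it is as small as possible among ideals generated by two maximal elements. Each maximal element generates a copy of $C=\prod_g[0,l_g]$. Two such copies meet in rank $N-l$ exactly when their generators differ in a single coordinate and that coordinate has leg length $l$. So $u$ and $v$ differ in just one coordinate $g$, and $l_g=l$.

Let $J'$ be generated by two maximal elements that differ only at $h$. Write $z_g(s)$ for the number of elements of $C(s)$ with degree $0$ at $g$, and define $z_h(s)$ likewise. Then
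\[
|J(s)|=2|C(s)|-z_g(s),\qquad |J'(s)|=2|C(s)|-z_h(s).
\]
We have $z_g(l)=z_h(l)$ and $z_g(l+1)=z_h(l+1)+1$. So $J'(l+1)$ has one more element than $J(l+1)$, while their shadows have the same size.

By (M1), the element $x$ that follows $J(l+1)$ in the order adds nothing to the shadow. Thus everything covered by $x$ lies in $J$. However, $x\notin J$ means that $x$ uses a leg that $J$ does not use. Since $x$ has rank at least $2$, it covers an element that still uses this leg. This is a contradiction.
\end{proof}

\section{Applications of the main result}

Products in which all legs have the same length are uniform, so we obtain the conjecture. Theorems \ref{stars} and \ref{powers} are special cases of it.

\begin{corollary}
Conjecture \ref{conj} is true. It remains true if any number of chains of arbitrary lengths are added as factors.
\end{corollary}

For a field $K$, the poset $P$ is the divisibility order on the nonzero monomials of the ring
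\[
R_P=\bigotimes_{g=1}^nK[x_{g,1},\dots,x_{g,k_g}]\big/\bigl(x_{g,a}x_{g,b}\ (a\ne b),\ x_{g,a}^{\,l_g+1}\bigr).
\]
The next statement is an analog of Macaulay's theorem for these rings.

\begin{corollary}\label{hilbert}
Let $P$ be uniform. A sequence $(h_0,\dots,h_N)$ of nonnegative integers is the Hilbert function of a quotient of $R_P$ by a homogeneous ideal if and only if $h_r\le|P(r)|$ for all $r$ and $f_{P,r}(h_r)\le h_{r-1}$ for all $r\ge1$.
\end{corollary}

\begin{proof}
Passing to an initial ideal preserves the Hilbert function, and the monomials outside it form an order ideal of $P$. So the conditions are necessary by Theorem \ref{main}. Conversely, they ensure that the initial segments of sizes $h_r$ form an order ideal.
\end{proof}

Taking all leg lengths larger than the degrees under consideration gives the same description for Stanley--Reisner rings of complete multipartite complexes.

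We finish by returning to edge-isoperimetric problems. This step uses the order on the whole of $P$, and it follows a standard argument \cite{E}.

\begin{corollary}\label{ideals}
Let $P$ be uniform. Among the order ideals of a given size, the initial segment of $P$ has the largest sum of ranks.
\end{corollary}

\begin{proof}
The initial segment $J$ is an ideal. Let $I$ be an ideal of the same size. By Theorem \ref{main} we may assume that each level of $I$ is an initial segment.

Let $x\in I\setminus J$ have rank $r$, and let $y\in J$ have smaller rank. By Lemma \ref{weight}(1), all elements lying strictly between an element $v$ and $v^+$ in the order have smaller rank than $v^+$. So the element $y'$ of rank $r$ in the sequence $y^+,y^{++},\dots$ is the first element of rank $r$ after $y$. Hence $y'\le x$, which gives $y'\in I$ and then $y\in I$. Thus no element of $J\setminus I$ has smaller rank than an element of $I\setminus J$.
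\end{proof}

A \textit{tree of $K_{l+1}$'s} is a graph obtained from $K_{l+1}$ by repeatedly attaching a new copy of $K_{l+1}$ at a single vertex. A graph has \textit{nested solutions} if its vertices can be ordered so that every initial segment induces the largest possible number of edges for its size.

\begin{corollary}\label{eip}
Fix $l\ge1$. If each of $G_1,\dots,G_n$ is a clique of any size or a tree of $K_{l+1}$'s, then $G_1\square\cdots\square G_n$ has nested solutions.
\end{corollary}

\begin{proof}
Number the vertices of a tree of $k$ cliques in order of attachment. Their numbers of earlier neighbors are $0,1,\dots,l,\,1,\dots,l,\dots$, and these are the ranks of the elements of $S(k,l)$ listed leg by leg. The numbering is optimal. Indeed, if a nonempty set of $m$ vertices meets the cliques in $s_1,s_2,\dots$ vertices, then $\sum_j\max\{s_j-1,0\}\le m-1$, and convexity applies. A clique corresponds in the same way to a chain. So the vertices of the product form a uniform product $P$.

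Call a set \textit{compressed} if it is closed under lowering the number of a coordinate. By the standard compression lemmas \cite[Section 4]{BKL}, some optimal set of each size is compressed, and the number of edges induced by a compressed set is the sum of its ranks. Every compressed set is an order ideal of $P$, and every initial segment of $P$ is compressed. Corollary \ref{ideals} completes the proof.
\end{proof}

For $l=1$ this contains Lindsey's theorem on products of cliques \cite{Lin}, the theorem of Ahlswede and Bezrukov on products of trees \cite{AB}, and the mixed case of paths and cliques raised in \cite{BKL}.

\section{Concluding remarks and future directions}

Lemma \ref{pp} uses only two facts: consecutive faces have nested words, and these words are additive. The remaining work in Section 5 consists of the two-factor case and the compression argument that leads to the lemma. It would be interesting to see how far this division of labor reaches. One natural test is to replace each spider by $k_g$ chains of a common length that are joined at both ends.

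The Hasse diagram of a spider is a tree. Theorem \ref{main} therefore solves one case of the following problem.

\begin{problem}
Determine all Macaulay products of posets whose Hasse diagrams are rooted trees.
\end{problem}

Mermin and Murai \cite{MM} also studied Betti numbers in the case of stars. Corollary \ref{hilbert} singles out one monomial ideal for each Hilbert function, so the same question can now be asked for spiders.

\begin{problem}
Decide for which uniform $P$ these ideals maximize the graded Betti numbers over the ambient polynomial ring.
\end{problem}

\end{document}
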